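# The Bergman kernel of a quadrature domain by a residue calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, elementary proof is given of Bell's theorem that the Bergman kernel of a planar quadrature domain is a rational function of $z$, the Schwarz function, and their conjugates, and is therefore algebraic. The kernel is read off from one residue formula, used twice. The same formula yields the companion results on the Szegő kernel, the harmonic measures, and proper maps to the disc.

## 1. Introduction

In this paper we reprove the theorem of Bell [2], [3] that quadrature domains have algebraic Bergman kernels. Our method is to pair the Bergman space with one explicit function and to evaluate the pairing by residues.

Let $A^2$ be the space of square integrable holomorphic functions on a plane domain $\Omega$, and let $K(z,w)$ be its reproducing kernel. We call $\Omega$ a *quadrature domain* if there are points $w_j\in\Omega$ and constants $c_{jk}$ such that

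$$\int_\Omega f\,dA=\sum_{j=1}^N\sum_{k=0}^{n_j}c_{jk}f^{(k)}(w_j)\qquad\text{for all }f\in A^2. \tag{1.1}$$

Aharonov and Shapiro [1] showed that the domains considered below have a *Schwarz function*. This is a meromorphic function $S$ on $\Omega$, with finitely many poles, which extends continuously to the boundary $b\Omega$ and equals $\bar z$ there. We construct it in §2.

**Theorem 1.1.** *Suppose that $\Omega$ is an $n$-connected quadrature domain of finite area, none of whose boundary components is a point. Then $K(z,w)$ is a rational function of $z$, $S(z)$, $\bar w$ and $\overline{S(w)}$. The function $S$ is algebraic, and so $K(z,w)$ is an algebraic function of $z$ and $\bar w$.*

The earlier proofs known to us all go through the Schottky double. Those in [2] and [3] map $\Omega$ to a smooth domain and decompose its Bergman kernel by means of the Green's function, the Szegő kernel and an Ahlfors map. They then use Gustafsson's theorem [9] that $z$ and $S$ generate the meromorphic functions on the double. The last chapter of [5] treats domains without cusps, again on the double. One can bypass the Szegő kernel by continuing $K(z,w)\,dz\,d\bar w$ to the double, as in Schiffer and Spencer [12]. That route still needs the smooth model, the Green's function, and the theory of function fields of compact Riemann surfaces.

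Our proof of Theorem 1.1 uses none of these tools, and it needs no regularity of the boundary. Nor does it require a second argument to pass from rationality in each variable to joint rationality, since it produces a formula for the kernel.

The next theorem changes the generators. Let $\Phi$ be a conformal map onto $\Omega$ from a bounded domain $\Omega_s$ whose boundary consists of $n$ disjoint real analytic Jordan curves. As in [3], two meromorphic functions on $\Omega$ form a *primitive pair* if their compositions with $\Phi$ extend to the double of $\Omega_s$ and generate its field of meromorphic functions. Put

$$Q(z)=\int_{b\Omega}\frac{\bar w}{w-z}\,dw,\qquad z\in\Omega,$$

where $b\Omega$ is parametrized by $\Phi$. We shall see that $\Phi$ extends past $b\Omega_s$, so this makes sense.

**Theorem 1.2.** *Suppose that $\Omega$ is as in Theorem 1.1. Then $S$ is a rational function of $z$ and $Q$, and both $z$ and $S$ are rational functions of any primitive pair. Hence $K(z,w)$ is a rational function of $G_1(z)$, $G_2(z)$, $\overline{G_1(w)}$ and $\overline{G_2(w)}$ whenever $(G_1,G_2)$ is $(z,Q)$ or a primitive pair.*

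The last theorem concerns the other classical domain functions, whose definitions are recalled in §2.

**Theorem 1.3.** *Suppose that $\Omega$ is as in Theorem 1.1. Every proper holomorphic map of $\Omega$ onto the unit disc is a rational function of $z$ and $S(z)$, and so is each function $F_j'$. The square of the Szegő kernel is a rational function of $z$, $S(z)$, $\bar w$ and $\overline{S(w)}$. In particular, these maps, the $F_j'$, and the Szegő kernel are algebraic.*

Together these statements contain Theorem 1.5 of [3], the main result there, as well as Theorem 1.2 of [3]. The auxiliary theorem of [3] on general smooth domains is not needed and is not reproved.

The three lemmas of §2 are known in substance, and we prove them in full to keep the paper self-contained. The function that we pair with $A^2$ is also classical, and its history is given in §4. What appears to be new is the reproducing formula (3.2) and the way it is applied to itself. The theorems are proved in §3.

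## 2. Preliminaries

Throughout, $\Omega$ satisfies the hypotheses of Theorem 1.1. We write $\langle f,g\rangle=\int_\Omega f\bar g\,dA$ and $\bar\partial=\partial/\partial\bar z$. For $b\in\Omega$ and $m\ge0$, let $K_b^m$ be the element of $A^2$ such that

$$\langle f,K_b^m\rangle=f^{(m)}(b)\qquad\text{for all }f\in A^2.$$

Thus $K_b^0=K(\cdot,b)$.

The first two lemmas go back to Aharonov and Shapiro [1]. We prove them by standard devices: the Cauchy transform, the nondegeneracy argument of obstacle problems, and a dimension count.

**Lemma 2.1.** *The domain $\Omega$ is bounded, and it has a Schwarz function $S$ with at least one pole.*

*Proof.* Put

$$C(\zeta)=\frac1\pi\int_\Omega\frac{dA(z)}{\zeta-z},\qquad p(\zeta)=\frac1\pi\sum_{j,k}\frac{k!\,c_{jk}}{(\zeta-w_j)^{k+1}},\qquad u=C-p.$$

The characteristic function of $\Omega$ lies in $L^{3/2}\cap L^3$, and $1/z$ lies in $L^3+L^{3/2}$. Hence the convolution $C$ is continuous on $\mathbb C$ and tends to $0$ at infinity. Also, $\bar z-C$ is holomorphic on $\Omega$, because $\bar\partial C=1$ there.

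Let $\zeta\in\mathbb C\setminus\Omega$. The component of $\widehat{\mathbb C}\setminus\Omega$ containing $\zeta$ contains a second finite point $\zeta'$, so $(z-\zeta)/(z-\zeta')$ has a holomorphic logarithm on $\Omega$. For $0<t<1$, the function

$$\frac1{\zeta-z}\left(\frac{z-\zeta}{z-\zeta'}\right)^t$$

has modulus $|z-\zeta|^{t-1}|z-\zeta'|^{-t}$. It therefore belongs to $A^2$, and it is dominated by $|z-\zeta|^{-1}+|z-\zeta'|^{-1}$, which is integrable on $\Omega$. Insert it in (1.1) and let $t\to0$ to get $C(\zeta)=p(\zeta)$. Thus $u=0$ off $\Omega$, and $S=\bar z-u$ is a Schwarz function.

Suppose that $\Omega$ is unbounded. Choose $z_0\in\Omega$ so far out that the closed disc $|z-z_0|\le1$ contains no $w_j$ and $|u|<1$ on it. The function

$$(z-z_0)(S(z)-\bar z_0)=|z-z_0|^2-(z-z_0)u(z)$$

is holomorphic on $\Omega\cap\{|z-z_0|<1\}$ and has positive real part on the boundary of this set. It vanishes at $z_0$, contrary to the minimum principle. So $\Omega$ is bounded.

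Finally, if $S$ had no pole, the harmonic function $\bar z-S$ would vanish identically, which is impossible. ∎

The Schwarz function is unique: clear the poles of a difference of two of them with a polynomial and use the maximum principle. Let $\mathcal F$ be the field of meromorphic functions on $\Omega$ that are rational in $z$ and $S(z)$.

A polynomial $P(X,Y)$ is *hermitian* if $\overline{P(X,Y)}=P(\bar Y,\bar X)$.

**Lemma 2.2.** *There is a hermitian polynomial $P$ such that*

$$P(z,S(z))\equiv0\qquad\text{and}\qquad\Delta(z):=P_Y(z,S(z))\not\equiv0.$$

*Moreover, $S'\in\mathcal F$, and $S'$ is square integrable near $b\Omega$.*

*Proof.* Let $d\ge1$ be the number of poles of $S$, counted with multiplicity. The hermitian polynomials of degree at most $2d$ in each variable form a real vector space of dimension $(2d+1)^2$. Require that $P(z,S(z))$ have no poles and that its real part vanish at one chosen point. These are at most $4d^2+1$ real linear conditions, so some $P\neq0$ satisfies them. Then $P(z,S(z))$ is holomorphic and has the real boundary values $P(z,\bar z)$. It is therefore a real constant, and the constant is $0$.

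Among the nonzero hermitian $P$ with $P(z,S(z))\equiv0$, choose one of least total degree. Differentiation gives $P_X(z,S)+\Delta S'=0$. If $\Delta\equiv0$, then $P_X+P_Y$ and $i(P_X-P_Y)$ are hermitian relations of lower degree, and they are not both zero. Hence $\Delta\not\equiv0$, and $S'=-P_X(z,S)/\Delta\in\mathcal F$.

For all but finitely many $c$, the polynomial $P(X,c)$ is nonzero, so $S$ takes the value $c$ at most $\deg P$ times. Near $b\Omega$ the function $S$ is bounded. The integral of $|S'|^2$ there is the area of the image counted with multiplicity, and so it is finite. ∎

The third lemma is the usual combination of Stokes' theorem and the residue theorem (compare Davis [7]). A standard truncation takes the place of boundary smoothness. For smooth domains, the lemma is a form of Gustafsson's lemma in [3, §4]; see also [4] and [6].

**Lemma 2.3.** *Suppose that $H$ is holomorphic on $\Omega$ and that $G$ is meromorphic on $\Omega$ with finitely many poles. Suppose that $H'$ and $G'$ are square integrable near $b\Omega$, and that $\overline H-G$ tends to $0$ at $b\Omega$. Then*

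$$\langle f,H'\rangle=\pi\sum_{a\in\Omega}\operatorname{Res}_a(fG)\qquad\text{for all }f\in A^2.$$

*Proof.* Choose $\eta\in C_0^\infty(\Omega)$ equal to $1$ near the poles of $G$, and put $v=\overline H-(1-\eta)G$. Then $v$ is smooth on $\Omega$, tends to $0$ at $b\Omega$, and has square integrable gradient.

Let $\theta:\mathbb C\to\mathbb C$ be smooth, with $\theta=0$ near $0$ and $\theta(\zeta)=\zeta$ for $|\zeta|\ge1$. The function $v_\varepsilon=\varepsilon\,\theta(v/\varepsilon)$ has compact support in $\Omega$, so $\int f\,\bar\partial v_\varepsilon\,dA=0$.

We have $|\nabla v_\varepsilon|\le c|\nabla v|$ with $c$ independent of $\varepsilon$. As $\varepsilon\to0$, $\nabla v_\varepsilon\to\nabla v$ except on the set $\{v=0,\ \nabla v\ne0\}$, which has area zero by the implicit function theorem. Dominated convergence gives $\int f\,\bar\partial v\,dA=0$. Since $\bar\partial v=\overline{H'}+G\,\bar\partial\eta$, it follows that

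$$\langle f,H'\rangle=-\int_\Omega fG\,\bar\partial\eta\,dA=\pi\sum_a\operatorname{Res}_a(fG).$$

The last step is Stokes' theorem for the compactly supported form $\eta fG\,dz$, with small discs about the poles removed. ∎

The rest of this section is needed only for Theorem 1.3. Let $\gamma_1,\dots,\gamma_n$ be the boundary curves of $\Omega_s$. Let $\omega_j$ be the harmonic function on $\Omega_s$ equal to $1$ on $\gamma_j$ and to $0$ on the other curves. It is smooth up to the boundary, and one sets $F_j'=2\,\partial\omega_j/\partial z$.

We denote the Szegő kernel by $\sigma(z,w)$. On every smoothly bounded $n$-connected domain there are constants $A_{ij}$ such that

$$K(z,w)=4\pi\sigma(z,w)^2+\sum_{i,j=1}^{n-1}A_{ij}F_i'(z)\overline{F_j'(w)}. \tag{2.1}$$

This classical identity can be found in [5]. As in [3], the functions $F_j'$ and $\sigma$ are defined on $\Omega$ by transfer from $\Omega_s$. The forms $F_j'\,dz$ and $\sigma^2\,dz\,d\bar w$ are conformally invariant, as is $K\,dz\,d\bar w$, so (2.1) also holds on $\Omega$.

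## 3. Proofs of the theorems

*Proof of Theorem 1.1.* Let $U$ be the set of $w\in\Omega$ for which $\sup_{z\in\Omega}|z|<|S(w)|<\infty$. It is open, and it is nonempty because $S$ has a pole. For $w\in U$, define

$$H_w(z)=\frac{P(z,\bar w)}{(z-\overline{S(w)})\,(S(z)-\bar w)},\qquad G_w(z)=\frac{P(w,S(z))}{(S(z)-S(w))\,(z-w)}. \tag{3.1}$$

We first check that Lemma 2.3 applies to this pair. On $b\Omega$, where $S(z)=\bar z$, neither denominator vanishes, and $\overline{H_w}=G_w$ because $P$ is hermitian. Near $b\Omega$, both derivatives are bounded by a constant times $1+|S'|$, so they are square integrable there.

To locate the poles, introduce the polynomial

$$D(X,Y,T)=\frac{P(X,T)-P(X,Y)}{T-Y}.$$

Since $P(z,S(z))=0$ and $P(w,S(w))=0$, we have

$$H_w(z)=-\frac{D(z,S(z),\bar w)}{z-\overline{S(w)}},\qquad G_w(z)=\frac{D(w,S(w),S(z))}{z-w}.$$

The first formula shows that $H_w$ is holomorphic away from the poles of $S$, and (3.1) shows that it is holomorphic at those poles too. The second formula shows that $G_w$ is holomorphic except at the poles of $S$ and at $w$. At $w$ it has at most a simple pole, with residue $\Delta(w)$.

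At a pole $a$ of $S$, the order of the pole of $G_w$ is bounded independently of $w$. The Laurent coefficients there are polynomials in $w$, $S(w)$ and $1/(a-w)$. So $\operatorname{Res}_a(fG_w)$ is a finite linear combination of the numbers $f^{(m)}(a)=\langle f,K_a^m\rangle$, with coefficients that belong to $\mathcal F$ as functions of $w$. Lemma 2.3 now gives

$$\Delta(w)f(w)=\frac1\pi\langle f,H_w'\rangle-\sum_{\nu=1}^M\langle f,k_\nu\rangle\,r_\nu(w)\qquad(f\in A^2,\ w\in U). \tag{3.2}$$

Here each $k_\nu$ is one of the functions $K_a^m$, each $r_\nu$ belongs to $\mathcal F$, and neither depends on $f$. We use this formula twice.

First take $f=K_b^m$, with $b\in\Omega$ and $m\ge0$ arbitrary. Then $\langle f,H_w'\rangle=\overline{H_w^{(m+1)}(b)}$. Near $b$, write $S=s/q$, where $s$ and $q$ are holomorphic and do not both vanish at $b$. Then

$$H_w(z)=\frac{q(z)P(z,\bar w)}{(z-\overline{S(w)})\,(s(z)-\bar w\,q(z))}.$$

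The denominator is nonzero at $z=b$ for all $w\in U$ with at most one exception. By the quotient rule, $H_w^{(m+1)}(b)$ is a rational function of $\bar w$ and $\overline{S(w)}$. Thus (3.2) shows that $K_b^m$ agrees with a member of $\mathcal F$ on an open set. By the identity theorem,

$$K_b^m\in\mathcal F\qquad\text{for all }b\in\Omega,\ m\ge0. \tag{3.3}$$

In particular, every $k_\nu$ belongs to $\mathcal F$.

Now take $f=K(\cdot,z)$ in (3.2) and conjugate. The result is

$$\overline{\Delta(w)}\,K(z,w)=\frac1\pi\frac{\partial}{\partial z}\left[\frac{P(z,\bar w)}{(z-\overline{S(w)})(S(z)-\bar w)}\right]-\sum_{\nu=1}^M k_\nu(z)\,\overline{r_\nu(w)}. \tag{3.4}$$

Both sides are meromorphic in $(z,\bar w)$, so this identity extends from $\Omega\times U$ to $\Omega\times\Omega$. The functions $S'$, $k_\nu$, $r_\nu$ and $\Delta$ all lie in $\mathcal F$, and $\Delta\not\equiv0$. Hence $K(z,w)$ is rational in $z$, $S(z)$, $\bar w$ and $\overline{S(w)}$. By Lemma 2.2, $S$ is algebraic, and therefore so is $K$. ∎

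*Proof of Theorem 1.2.* The imaginary parts of $z+S$ and $i(z-S)$ tend to $0$ at $b\Omega$. By the Schwarz reflection principle, the compositions of these two functions with $\Phi$ extend holomorphically across $b\Omega_s$ and meromorphically to the double. The same is then true of $\Phi$ and $S\circ\Phi$. So $z$ and $S$ are rational functions of any primitive pair.

In the integral defining $Q$, replace $\bar w$ by $S(w)$ and apply the residue theorem on $\Omega_s$. Residues of differentials are conformally invariant, and $S-p=\bar z-C$ is holomorphic on $\Omega$. Hence

$$\frac{Q(z)}{2\pi i}=\sum_{w\in\Omega}\operatorname{Res}_w\frac{S(w)}{w-z}=S(z)-p(z).$$

Since $p$ is rational, $S$ is a rational function of $z$ and $Q$. The assertion about $K$ now follows from Theorem 1.1. ∎

*Proof of Theorem 1.3.* Let $g$ be a proper holomorphic map of $\Omega$ onto the unit disc. It has finite degree, so $g'\in A^2$ and $g$ has finitely many zeros. Also $|g|\to1$ at $b\Omega$. Thus Lemma 2.3 applies with $H=g$ and $G=1/g$. It expresses $\langle f,g'\rangle$ as a fixed linear combination of the values and derivatives of $f$ at the zeros of $g$.

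Hence $g'$ is a finite linear combination of functions $K_b^m$, and $g'\in\mathcal F$ by (3.3). The map $g^2$ is also proper, so $g=(g^2)'/(2g')\in\mathcal F$. This use of $g^2$ is taken from Gustafsson's argument in [3, §4].

Next let $w\in U$. By the preceding proof, $h=H_w\circ\Phi$ extends holomorphically across $b\Omega_s$. The function $F_j'$ belongs to $A^2$, and a change of variables and Stokes' theorem give

$$\langle H_w',F_j'\rangle=2\int_{\Omega_s}h'\,\bar\partial\omega_j\,dA=\frac1i\int_{\gamma_j}h'\,dz=0.$$

So (3.2) reads $\Delta F_j'=-\sum_\nu\langle F_j',k_\nu\rangle r_\nu$, and $F_j'\in\mathcal F$.

Finally, (2.1) and Theorem 1.1 show that $\sigma(z,w)^2$ is rational in $z$, $S(z)$, $\bar w$ and $\overline{S(w)}$. The algebraicity statements follow because $S$ is algebraic. ∎

## 4. Weierstrass's kernel

The functions in (3.1) have appeared in other settings. Up to normalization, $G_w$ is Weierstrass's Cauchy kernel for the plane curve $P=0$. Kernels of this kind are the classical source of algebraic formulas for the fundamental differential of the second kind; see Eynard [8] for a modern formula. The reflected function $H_w(z)$ agrees, apart from elementary factors, with the exponential transform of a quadrature domain at interior points, as studied by Gustafsson and Putinar [10] and Gustafsson and Tkachev [11]. None of that theory was used above.

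For the unit disc, $S(z)=1/z$ and $P=XY-1$. Then

$$\Delta(w)=w,\qquad H_w(z)=\frac{z\bar w}{1-z\bar w},\qquad G_w(z)=\frac{w}{z-w}.$$

Since $G_w$ has no pole at the origin, the sum in (3.4) is absent. That formula becomes the familiar $K(z,w)=\pi^{-1}(1-z\bar w)^{-2}$.

In general, (3.2) with $f=k_\nu$ expresses $k_\nu$ through $P$, $S$ and the numbers $\langle k_\nu,k_\mu\rangle$. So (3.4) recovers the whole Bergman kernel from $P$, $S$ and this one finite Gram matrix.
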